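\documentclass[reqno,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage[british]{babel}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\theoremstyle{remark}
\newtheorem{example}[subsection]{Example}
\numberwithin{equation}{section}

\newcommand{\defn}{\textbf}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Sy}{\mathcal{S}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\Ext}{\mathsf{Ext}}
\newcommand{\tr}{\mathrm{t}}
\newcommand{\Ft}{\mathbb{F}_2}
\DeclareMathOperator{\Eq}{Eq}
\DeclareMathOperator{\Pth}{Pth}

\begin{document}

\title[Symmetry and admissibility]{Symmetry of higher coverings\\ and admissibility of the Galois tower}
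\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that higher coverings have a symmetric, non-inductive description in every tower of admissible Galois structures. This removes the exactness and Birkhoff assumptions from a theorem of Renaud and Van der Linden. Over a Barr exact category, we give a necessary and sufficient condition on the base level for such a tower to exist. Over a strongly Birkhoff subvariety, we prove that admissibility is also \emph{necessary} for symmetry, and that both may fail for the first time at any prescribed level. For racks and quandles we obtain the entire tower, and describe the $n$-fold coverings by a single identity.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

This article answers two related questions: when are the higher coverings of categorical Galois theory~\cite{Jan90,Jan91,EGVdL} symmetric, and when does the tower of Galois structures that defines them exist?

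An $n$-fold covering is an $n$-cube, defined inductively as a special arrow between $(n-1)$-cubes. It is not evident that the direction of this arrow is irrelevant. In semi-abelian categories this was proved by Everaert~\cite{Ever2010}. The most general result known to us is that of Renaud and Van der Linden~\cite[Theorem~7.13]{RVdL}, which develops an idea of~\cite{RodVdL}. They work over a Barr exact category and assume given a tower $\Gamma_0,\Gamma_1,\dots$ which is \emph{strongly Birkhoff at every level}. They show that an $n$-fold extension $A$ is a covering precisely when there is a span of discrete fibrations $B\leftarrow T\to A$ in which the cube $B$ lies in the reflective subcategory at the base. Towers are known in Mal'tsev categories~\cite{Ever2014} and for certain torsion theories~\cite{EG}. Whether the strong Birkhoff condition passes from one level to the next in general is left open in~\cite[Section~2]{RVdL}.

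Our main result, Theorem~\ref{Main}, proves the symmetric description for every tower of \emph{admissible} Galois structures. Admissibility is the standard hypothesis of the fundamental theorem of categorical Galois theory. The base category need not be exact or regular, no level need be Birkhoff, and the units need not be extensions. The conclusion is also sharper. The cube $B$ may be taken to be the vertex-wise reflection of $T$, and only one morphism has to be tested: the comparison from the initial vertex of $T$ to the limit of the other vertices must be a trivial covering at the base level.

One would like to go further, and assume nothing above the base level. We show that this is impossible. For a strongly Birkhoff subvariety of a variety, \emph{the higher coverings are symmetric if and only if the tower is admissible, if and only if it is strongly Birkhoff} (Theorem~\ref{Converse}). For each $n\geq 1$ there is an example where these properties hold below level $n$ and fail at level $n$ (Theorem~\ref{Hierarchy}). Thus the question of~\cite{RVdL} has a negative answer, and no fixed number of levels controls the others. We prove the necessity of admissibility for varieties only.

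The text is arranged as follows. Section~\ref{Prelim} fixes notation. Section~\ref{Absolute} introduces \emph{absolute coverings} and \emph{stable extensions}, both of which refer to the base level alone. Section~\ref{Higher} contains the main theorem. In Section~\ref{Existence} we show that, over a Barr exact category, an admissible tower exists exactly when every higher extension is locally stable (Theorem~\ref{Exists}). This is a cubical counterpart of the criterion of Carboni, Janelidze, Kelly and Par\'e for monotone-light factorisations~\cite{CJKP}. The converse of the main theorem is in Section~\ref{Necessity}, and the counterexamples are in Section~\ref{Stop}. Section~\ref{Racks} characterises the $n$-fold coverings of racks and quandles for all $n$. The cases $n=1$, $2$ are due to Even~\cite{Even} and Renaud~\cite{RenI,RenII}. A treatment of the general case is announced in~\cite{RenI,RVdL}, but we know of no published proof.

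\section{Preliminaries}\label{Prelim}

\subsection{Higher extensions}
Let $\C$ be a category with a class $\E$ of morphisms, called \defn{extensions}. Write $\Ext(B)$ for the full subcategory of $\C/B$ on the extensions. We assume:
\begin{enumerate}
\item[(E1)] $\E$ contains the isomorphisms and is closed under composition;
\item[(E2)] pullbacks along extensions exist, and $\E$ is pullback-stable;
\item[(E3)] for $e\colon E\to B$ in $\E$, the functor $e^*\colon\Ext(B)\to\Ext(E)$ reflects isomorphisms.
\end{enumerate}
Condition (E3) is weaker than effective $\E$-descent. The regular epimorphisms of a Barr exact category satisfy all three conditions.

A \defn{down-set} is a non-empty family $\D$ of subsets of $[n]=\{1,\dots,n\}$ which is closed under taking subsets. A diagram $A$ on $\D$ has vertices $A_S$, for $S\in\D$, and arrows $A_S\to A_U$ for $U\subseteq S$. It is \defn{fibrant} if, for each non-empty $S\in\D$, the limit $M_SA=\lim_{U\subsetneq S}A_U$ exists and $A_S\to M_SA$ is an extension. The \defn{$n$-fold extensions} are exactly the fibrant $n$-cubes~\cite[Proposition~1.16]{EGoeVdL}. They form a full subcategory $\C_n$ of the category of $n$-cubes, with $\C_0=\C$.

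For $A$ in $\C_n$ and $n\geq1$, we write $A_\wedge=A_{[n]}$ for the initial vertex and $\partial A$ for the \defn{boundary}, which is the diagram of all other vertices. We put $MA=M_{[n]}A$ and write
\[
m_A\colon A_\wedge\to MA
\]
for the comparison. The \defn{face} $A|_S$ is the restriction of $A$ to the subsets of $S$.

A morphism $f\colon X\to Y$ of fibrant diagrams is an \defn{extension} if $f_\emptyset$ and all the \defn{relative comparisons} $X_S\to M_SX\times_{M_SY}Y_S$ are in $\E$. An extension in $\C_n$ is the same as an object of $\C_{n+1}$, and then $m_f$ is the relative comparison
\[
X_\wedge\to Mf=MX\times_{MY}Y_\wedge .
\]
We use the following standard facts on Reedy fibrations, which are proved by adding one vertex at a time. Here $A(\D)=\lim_{S\in\D}A_S$, and all diagrams are fibrant unless stated otherwise.
\begin{enumerate}
\item[(R1)] The limits $A(\D)$ exist. For $\D'\subseteq\D$, the map $A(\D)\to A(\D')$ is in $\E$. In general, $A(\D\cup\D')=A(\D)\times_{A(\D\cap\D')}A(\D')$.
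\item[(R2)] An extension $X\to Y$ induces extensions $X(\D)\to Y(\D)$. Extensions compose and are pullback-stable, and these pullbacks are vertex-wise.
\item[(R3)] A morphism out of any diagram with $\E$-projective vertices lifts along every extension. If $\C$ has enough projectives, each $A$ has a \defn{presentation}: an extension $P\to A$ where $P$ has projective vertices.
\end{enumerate}

\subsection{Refinements}
Given $A$ in $\C_n$ and a morphism $g\colon D\to\partial A$ of fibrant diagrams, the \defn{base change} $g^*A\in\C_n$ has boundary $D$ and initial vertex $(\lim D)\times_{MA}A_\wedge$. A morphism $f\colon X\to Y$ is \defn{cartesian} if it identifies $X$ with $(\partial f)^*Y$. Equivalently, $f$ is a limit $(n+1)$-cube. The cartesian extensions are the \defn{discrete fibrations} of~\cite{RVdL}. When $X\to Y$ is one, we call $X$ a \defn{refinement} of $Y$.

Refinements compose and are pullback-stable, so any two have a common refinement. Comparing relative comparisons, we see that the refinements of an $(n+1)$-fold extension $f\colon X\to Y$ are the arrows $X'\to Y'$ where $Y'\to Y$ is an extension and $X'$ is a refinement of $X\times_YY'$. In particular:
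\begin{enumerate}
\item[(R4)] Given refinements of $X$ and of $Y$, there are further refinements $X'$ and $Y'$ of these which form a refinement $X'\to Y'$ of $f$.
\end{enumerate}

\subsection{Galois structures}
A \defn{Galois structure} on a category $\Y$ with extensions is a full replete reflective subcategory $\X$ whose reflector $L$ preserves extensions. It is \defn{admissible} if, for every object $Y$ and every extension $Z\to LY$ in $\X$, the functor $L$ inverts the projection $Z\times_{LY}Y\to Z$. An extension $t\colon T\to E$ is a \defn{trivial covering} if the comparison
\begin{equation}\label{Comparison}
T\to E\times_{LE}LT
\end{equation}
is invertible. It is a \defn{covering} if its pullback along some extension is a trivial covering. The structure is \defn{strongly Birkhoff} if all units and all comparisons~\eqref{Comparison} are extensions. This implies admissibility~\cite[Proposition~2.6]{EGVdL}. In an admissible structure the following hold; see~\cite{JK}.
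\begin{enumerate}
\item[(G1)] Extensions in $\X$ are trivial coverings. Trivial coverings are stable under all pullbacks, and $L$ preserves these pullbacks.
\item[(G2)] If $t$ is an extension, and $s$ and $st$ are trivial coverings, then so is $t$.
\item[(G3)] The map~\eqref{Comparison} is inverted by $L$, and is the reflection of $t$ into the trivial coverings over $E$.
\end{enumerate}

\subsection{The tower}
We fix an admissible Galois structure $\Gamma_0$ on $\C$, with subcategory $\B_0$, reflector $F$ and unit $\eta$. The unqualified word ``trivial'' refers to $\Gamma_0$. Once $\Gamma_k$ is given, $\B_{k+1}\subseteq\C_{k+1}$ denotes the category of $\Gamma_k$-coverings, where a $(k+1)$-cube is read as an arrow in its last direction. Its objects are the \defn{$(k+1)$-fold coverings}. We say that $\Gamma_{k+1}$ \defn{exists} if $\B_{k+1}$ determines a Galois structure on $\C_{k+1}$. The reflection of $A$ at a level $k\geq1$ is written $\bar A$. We call $\B_k$ \defn{symmetric} if it is invariant under permutations of the $k$ directions.

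\section{Absolute coverings and stable extensions}\label{Absolute}

In this section $n\geq 1$, and only $\Gamma_0$ is used.

\begin{definition}
An $n$-fold extension is an \defn{absolute covering} if it has a refinement $T$ for which $m_T$ is a trivial covering. These form a full subcategory $\Sy_n$ of $\C_n$.
\end{definition}

Clearly $\Sy_n$ is symmetric, and $\Sy_1=\B_1$.

\begin{lemma}\label{Closure}
\begin{enumerate}
\item If $A\to A'$ is cartesian and $A'\in\Sy_n$, then $A\in\Sy_n$.
\item If a refinement of $A$ is in $\Sy_n$, then so is $A$.
\item An $n$-fold extension with vertices in $\B_0$ is in $\Sy_n$.
\item An extension between two objects of $\Sy_n$ is in $\Sy_{n+1}$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), pull back a suitable refinement of $A'$ and use (G1). Item (2) holds because refinements compose, and (3) because $\B_0$ is closed under limits. For (4), let $f\colon X\to Y$ be the extension. By (R4) and (2), we may assume that $m_X$ and $m_Y$ are trivial. Then so is the pullback $Mf\to MX$ of $m_Y$. Its composite with $m_f$ is $m_X$, so $m_f$ is trivial by (G2).
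\end{proof}

For $A$ in $\C_n$, let $A^\tr$ be the $n$-fold extension with boundary $\partial A$ and initial vertex
\[
A^\tr_\wedge=MA\times_{FMA}FA_\wedge .
\]
This is functorial in $A$, there is a natural map $A\to A^\tr$, and $m_{A^\tr}$ is trivial.

\begin{definition}
An $n$-fold extension $Y$ is \defn{stable} if, for every refinement $X$ of $Y$, the functor $F$ preserves the pullback $X_\wedge=MX\times_{MY}Y_\wedge$.
\end{definition}

If $Y$ is stable and $X$ is a refinement of $Y$, then $X$ is stable, by cancellation of pullbacks. Moreover, $X^\tr$ is then a refinement of $Y^\tr$, since both $X^\tr_\wedge$ and $MX\times_{MY}Y^\tr_\wedge$ equal $MX\times_{FMY}FY_\wedge$.

The next lemma links consecutive dimensions.

\begin{lemma}\label{Key}
Let $f\colon X\to Y$ be an extension in $\C_n$, with $Y$ stable. Then $X^\tr\to Y^\tr$ is an extension. The comparison $X\to X^\tr\times_{Y^\tr}Y$ is the identity on the boundary, and its initial component is the comparison
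\[
X_\wedge\to Mf\times_{FMf}FX_\wedge
\]
associated with the extension $m_f$.
\end{lemma}
\begin{proof}
The object $Mf$ is the initial vertex of the refinement $(\partial f)^*Y$, so
\[
FMf=FMX\times_{FMY}FY_\wedge .
\]
Hence $MX\times_{MY}Y^\tr_\wedge=MX\times_{FMX}FMf$, and the relative comparison of $X^\tr\to Y^\tr$ at $[n]$ is a pullback of the extension $F(m_f)$. The other relative comparisons are those of $f$. Finally, $X^\tr_\wedge\times_{Y^\tr_\wedge}Y_\wedge$ and $Mf\times_{FMf}FX_\wedge$ represent the same functor: that of triples of morphisms into $MX$, $Y_\wedge$ and $FX_\wedge$ which agree pairwise in $MY$, $FMX$ and $FY_\wedge$.
\end{proof}

A face $T|_S$ of an $n$-cube is \defn{proper} if $\emptyset\neq S\neq[n]$.

\begin{lemma}\label{Resolve}
Suppose that, for $1\leq k<n$, every $k$-fold extension has a stable refinement. Then every $n$-fold extension has a refinement whose proper faces are all stable.
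\end{lemma}
\begin{proof}
We treat the proper faces in order of decreasing dimension. Let $A$ be the current cube and $A|_S$ the next face. Choose an extension $g\colon D\to\partial(A|_S)$ such that $g^*(A|_S)$ is stable. Put $A'_U=D_U$ for $U\subsetneq S$. For the other $U$, in order of increasing size, put $A'_U=M_UA'\times_{M_UA}A_U$. Then $A'|_S=g^*(A|_S)$, and $A'|_U$ is a refinement of $A|_U$ whenever $U$ is not a proper subset of $S$. This applies to $U=[n]$, and to all faces treated earlier, which therefore remain stable.
\end{proof}

\begin{lemma}\label{Limits}
If all proper faces of $T\in\C_n$ are stable, then $FM_ST=M_SFT$ for every non-empty $S\subseteq[n]$. In particular, $FT$ is an $n$-fold extension.
\end{lemma}
\begin{proof}
We show, by induction on its size, that $F$ preserves $T(\D)$ for each down-set $\D$ which does not contain $[n]$. This is clear for $\D=\{\emptyset\}$. Otherwise let $U$ be maximal in $\D$. For $W\subseteq U$, put
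\[
\D_W=\{V\in\D\mid V\cap U\subseteq W\}\qquad\text{and}\qquad X_W=T(\D_W).
\]
Since $\D_W\cap\D_{W'}=\D_{W\cap W'}$, for non-empty $W$ we have $M_WX=T(\D'_W)$, where $\D'_W=\bigcup_{W'\subsetneq W}\D_{W'}$. The relative comparison of $X\to T|_U$ at $W$ is the map
\[
T(\D_W)\to T(\D'_W\cup\{W\}).
\]
By (R1), $X$ is fibrant and $X\to T|_U$ is an extension. As $\D_U=\D$ and $\D'_U=\D\setminus\{U\}$, it is a refinement. So $F$ preserves the pullback
\[
T(\D)=T(\D\setminus\{U\})\times_{M_UT}T_U .
\]
It preserves the limits $T(\D\setminus\{U\})$ and $M_UT$ by induction, and hence it preserves $T(\D)$. The last claim follows because $F$ preserves extensions.
\end{proof}

\section{Higher coverings in an admissible tower}\label{Higher}

We first determine the shape of the reflectors. The first claim below is a familiar consequence of pullback-stability~\cite{ImKelly}. In the semi-abelian context, the second is related to~\cite[Lemma~6.2]{EGVdL}.

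\begin{lemma}\label{Unit}
Suppose that $\Sy_k$ is reflective in $\C_k$. Then each unit $\rho\colon A\to\bar A$ is invertible on the boundary, and $F$ inverts its initial component.
\end{lemma}
\begin{proof}
Factor $\rho$ as $uv$, where $u\colon A'\to\bar A$ is cartesian and $\partial v=1$. By Lemma~\ref{Closure}, $A'\in\Sy_k$, so $v=w\rho$ for some $w$. Then $uw=1$ by the universal property of $\rho$, while $\partial w\,\partial u=\partial v=1$. Hence $\partial\rho=\partial u$ is invertible. From now on we take it to be an identity.

For an extension $B\to FA_\emptyset$ in $\B_0$, let $B^\sharp$ be the cube with initial vertex $B$ and all other vertices $FA_\emptyset$. It lies in $\Sy_k$. Morphisms $A\to B^\sharp$ with terminal component $\eta_{A_\emptyset}$ correspond to morphisms $FA_\wedge\to B$ over $FA_\emptyset$, and likewise for $\bar A$. Both $FA_\wedge$ and $F\bar A_\wedge$ are themselves extensions over $FA_\emptyset$. So they are canonically isomorphic, by the universal property of $\rho$ and the Yoneda lemma.
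\end{proof}

\begin{proposition}\label{Reflector}
Suppose that $\B_k=\Sy_k$, and that $\Gamma_k$ exists and is admissible. Let $A\in\C_k$.
\begin{enumerate}
\item For every extension $g\colon D\to\partial A$ we have $\overline{g^*A}=g^*\bar A$.
\item $A$ has a stable refinement.
\item If $A$ is stable, then $\bar A=A^\tr$.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) The map $g^*\bar A\to\bar A$ is an extension in $\B_k$, and its pullback along the unit of $A$ is $g^*A\to A$. Now apply admissibility.

(2) Choose an extension $g$ for which $m_{g^*\bar A}$ is trivial, and put $T=g^*A$. By (1), $m_{\bar T}$ is trivial, and for every refinement $X$ of $T$ we have $\bar X_\wedge=MX\times_{MT}\bar T_\wedge$. The functor $F$ preserves this pullback by (G1). Since $FX_\wedge=F\bar X_\wedge$ and $FT_\wedge=F\bar T_\wedge$, the cube $T$ is stable. For the same reasons, $\bar T=T^\tr$.

(3) Since $A^\tr\in\Sy_k$, there is a canonical map $\bar A\to A^\tr$. If $A$ is stable, its base change along the $g$ of (2) is the isomorphism $\bar T\to T^\tr$. We conclude by (R2) and (E3).
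\end{proof}

\begin{theorem}\label{Main}
Let $\C$ satisfy \textup{(E1)--(E3)}, let $n\geq1$, and suppose that $\Gamma_0,\dots,\Gamma_{n-1}$ exist and are admissible. For an $n$-fold extension $A$, the following are equivalent:
\begin{enumerate}
\item[(i)] $A$ is an $n$-fold covering;
\item[(ii)] there is a discrete fibration $T\to A$ such that $m_T$ is a trivial $\Gamma_0$-covering;
\item[(iii)] there is a discrete fibration $T\to A$ such that $FT$ is an $n$-fold extension and $\eta\colon T\to FT$ is cartesian;
\item[(iv)] there is a span $B\leftarrow T\to A$ in $\C_n$ in which $B$ has its vertices in $\B_0$, the left leg is cartesian and the right leg is a discrete fibration.
\end{enumerate}
In particular, $\B_n=\Sy_n$ is symmetric. If the units of $\Gamma_0,\dots,\Gamma_{n-1}$ are extensions, then \textup{(iii)} can be achieved with $\eta\colon T\to FT$ a discrete fibration as well.
\end{theorem}
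\begin{proof}
We prove that $\B_n=\Sy_n$ by induction, the case $n=1$ being the definition. Let $n\geq2$, so that Proposition~\ref{Reflector} applies at the levels $1,\dots,n-1$.

(i) $\Rightarrow$ (ii). The covering $A$ has a refinement $t\colon X\to Y$ which is a trivial $\Gamma_{n-1}$-covering. Its reflection $\bar t\colon\bar X\to\bar Y$ is an extension between objects of $\Sy_{n-1}$. Since $X=\bar X\times_{\bar Y}Y$ vertex-wise, the morphism $t\to\bar t$ is cartesian. By Lemma~\ref{Closure}, each of $\bar t$, $t$ and $A$ in turn is in $\Sy_n$.

(ii) $\Rightarrow$ (i). Write $A$ as $X_0\to Y_0$, and choose a refinement $f\colon X\to Y$ with $m_f$ trivial. By (R4), we may assume that $X$ and $Y$ are stable. Then $\bar X=X^\tr$ and $\bar Y=Y^\tr$, so Lemma~\ref{Key} shows that $X\to\bar X\times_{\bar Y}Y$ is invertible. Now $X$ is a refinement of $X_1=X_0\times_{Y_0}Y$. The comparison
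\[
X_1\to\bar X_1\times_{\bar Y}Y
\]
is the identity on the boundary. By Proposition~\ref{Reflector}(1), its base change along $\partial X\to\partial X_1$ is the isomorphism just found. By (E3) it is invertible. So the pullback of $A$ along the extension $Y\to Y_0$ is a trivial $\Gamma_{n-1}$-covering.

(ii) $\Rightarrow$ (iii). By Lemma~\ref{Resolve}, we may refine $T$ so that its proper faces are stable, and $m_T$ remains trivial. By Lemma~\ref{Limits}, $FT$ is an $n$-fold extension and $FMT=MFT$. Triviality of $m_T$ then says that $T\to FT$ is cartesian.

The implication (iii) $\Rightarrow$ (iv) is obvious, and (iv) $\Rightarrow$ (ii) follows from Lemma~\ref{Closure}.

For the last claim, take the $T$ just constructed. The relative comparison of $T\to FT$ at a proper face $S$ is $T_S\to M_ST\times_{FM_ST}FT_S$. By Proposition~\ref{Reflector}(3), it is the initial component of the unit of $T|_S$, so it is an extension. At $[n]$ we have an isomorphism, and at $\emptyset$ a unit of $\Gamma_0$.
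\end{proof}

A strongly Birkhoff tower is admissible and its units are extensions. So Theorem~\ref{Main} contains~\cite[Theorem~7.13]{RVdL}.

\section{Existence of the tower}\label{Existence}

In this section $\C$ is Barr exact and $\E$ is the class of regular epimorphisms. These are effective descent morphisms~\cite{JST}, and pulling back along them reflects both isomorphisms and regular epimorphisms.

\begin{theorem}\label{Exists}
The structures $\Gamma_1,\dots,\Gamma_n$ exist and are admissible if and only if, for $1\leq k\leq n$, every $k$-fold extension has a stable refinement. If this is so and $\Gamma_0$ is strongly Birkhoff, then $\Gamma_1,\dots,\Gamma_n$ are strongly Birkhoff.
\end{theorem}
\begin{proof}
Necessity follows from Theorem~\ref{Main} and Proposition~\ref{Reflector}. For sufficiency we use induction on $k$, so that $\B_k=\Sy_k$ by Theorem~\ref{Main}.

\emph{The reflection.} Let $T$ be a stable refinement of $A\in\C_k$. The projections between $T\times_AT\times_AT$, $T\times_AT$ and $T$ are discrete fibrations between stable cubes, so they remain cartesian under $(-)^\tr$. Applying $M$ to these cubes gives the iterated kernel pair of the regular epimorphism $MT\to MA$. Thus $m_{T^\tr}$ carries a descent datum, and $T\to T^\tr$ is a morphism of descent data. It descends to a map $\rho\colon A\to\bar A$ which is the identity on the boundary. We have $\bar A\in\Sy_k$. For each refinement $T'$ of $T$, the base change of $\rho$ to $\partial T'$ is $T'\to (T')^\tr$.

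Let $h\colon A\to Z$ be a morphism with $Z\in\Sy_k$. We claim that $h$ factors uniquely through $\rho$. Replacing $Z$ by $(\partial h)^*Z$, we may assume that $\partial h=1$. Choose a refinement $T'$ of $T$ such that $m_Z$ becomes trivial over $\partial T'$. By (G3), there is a unique factorisation over $\partial T'$, and also over $\partial(T'\times_AT')$. Uniqueness of the latter makes the former a morphism of descent data, which proves the claim.

By construction, $\bar A=A^\tr$ when $A$ is stable. Also $\overline{g^*A}=g^*\bar A$ for every extension $g$, since the canonical map between them becomes invertible over a common refinement of $T$ and $g^*A$. The properties still to be proved all say that a map over some $MX$ is invertible, or is a regular epimorphism. By (R4), we may therefore assume that the cubes involved are stable.

\emph{Preservation of extensions.} This is now the first claim of Lemma~\ref{Key}.

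\emph{Admissibility.} Let $Z\to\bar Y$ be an extension in $\Sy_k$, and put $X=Z\times_{\bar Y}Y$, so that $\partial X=\partial Z$. We must show that $\bar X\to Z$ is invertible. We may assume that $X$ and $Y$ are stable and that $m_Z$ is trivial. Put
\[
W=MZ\times_{MY}Y_\wedge\qquad\text{and}\qquad W'=MZ\times_{MY}Y^\tr_\wedge .
\]
The functor $F$ preserves the first pullback by stability, and the second by (G1). So it inverts $W\to W'$, by (G3). The extension $Z_\wedge\to W'$ is trivial by (G2), and $X_\wedge=Z_\wedge\times_{W'}W$. By (G1), $F$ inverts $X_\wedge\to Z_\wedge$. Hence $\bar X=X^\tr\cong Z^\tr=Z$.

\emph{The strong Birkhoff condition.} Suppose that $\Gamma_0$ satisfies it. The unit $A\to A^\tr$ and, by Lemma~\ref{Key}, the comparison $X\to X^\tr\times_{Y^\tr}Y$ are identities on the boundary. Their initial components are comparisons of the form~\eqref{Comparison} for $\Gamma_0$, hence regular epimorphisms. So both are extensions.
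\end{proof}

\begin{example}
Torsion-free groups determine an admissible Galois structure on abelian groups which is not Birkhoff; compare~\cite{EG}. If $Y$ has free boundary, then $MY$ is free. So $Y_\wedge=MY\oplus K$ for some $K$, and each refinement $X$ has $X_\wedge=MX\oplus K$. As $F$ is additive, $Y$ is stable. Thus Theorem~\ref{Main} applies in all dimensions, although the hypothesis of~\cite{RVdL} fails at the base level.
\end{example}

\section{Symmetry implies admissibility}\label{Necessity}

From now on $\C$ is a finitary variety with finitely many sorts, $\E$ is the class of surjections, and $\B_0$ is a strongly Birkhoff subvariety. We write $x\sim y$ when $\eta(x)=\eta(y)$, and say that $x$ and $y$ are \defn{related}. The strong Birkhoff condition then reads:
\begin{enumerate}
\item[(SB)] a surjection maps each $\sim$-class onto a $\sim$-class.
\end{enumerate}
For $A\in\C_k$, let $R_A$ be the congruence $\Eq(m_A)\cap{\sim}$ on $A_\wedge$. By (SB), we have $A^\tr_\wedge=A_\wedge/R_A$. In particular, $m_A$ is trivial precisely when $R_A$ is the diagonal.

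\begin{lemma}\label{Presentation}
Let $p\colon P\to A$ be a presentation of a $k$-fold extension, $k\geq1$. Then $A\in\Sy_k$ if and only if $p$ identifies all pairs in $R_P$. Moreover, $\Sy_k$ determines a Galois structure on $\C_k$, and $\bar A$ is obtained by dividing $A_\wedge$ by the transitive closure of $p(R_P)$.
\end{lemma}
\begin{proof}
Let $Z\in\Sy_k$, with a refinement $T$ for which $R_T$ is the diagonal. Every morphism $P\to Z$ lifts to $T$ by (R3), so it identifies the pairs in $R_P$. Conversely, suppose that $p$ identifies them, and put $T=(\partial p)^*A$. The map $P_\wedge\to T_\wedge$ is surjective over $MP=MT$. By (SB), a pair in $R_T$ lifts to a pair in $R_P$. Its two members thus agree in $MT$ and in $A_\wedge$, so they are equal. Hence $A\in\Sy_k$.

The relation $p(R_P)$ is a reflexive and symmetric subalgebra of $A_\wedge\times A_\wedge$. Its transitive closure is a congruence contained in $\Eq(m_A)$, and $P$ is also a presentation of the quotient $\bar A$. By the first paragraph, $\bar A$ is in $\Sy_k$ and has the required universal property. Finally, for an extension $X\to Y$, the surjection $X_\wedge\to MX\times_{MY}\bar Y_\wedge$ factors through $\bar X_\wedge$. So $\bar X\to\bar Y$ is an extension.
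\end{proof}

By Theorem~\ref{Main}, it follows that $\Gamma_k$ exists as soon as $\Gamma_0,\dots,\Gamma_{k-1}$ are admissible. To decide whether it is admissible, we consider the following condition.
\begin{enumerate}
\item[(L$_k$)] For every $k$-fold extension $P$ with projective vertices, the comparison $FMP\to MFP$ is injective.
\end{enumerate}
In other words, two elements of $MP$ whose components are related must be related in $MP$. By (SB) for $m_P$, this amounts to a lifting property: if $x\in P_\wedge$ and $y\in MP$ satisfy $x_S\sim y_S$ for all $S\subsetneq[k]$, then $y=m_P(x')$ for some $x'\sim x$. Condition (L$_1$) always holds.

\begin{theorem}\label{Converse}
For $n\geq1$, the following are equivalent:
\begin{enumerate}
\item[(i)] $\Gamma_1,\dots,\Gamma_n$ exist and are strongly Birkhoff;
\item[(ii)] $\Gamma_1,\dots,\Gamma_n$ exist and are admissible;
\item[(iii)] $\Gamma_1,\dots,\Gamma_n$ exist, and $\B_k=\Sy_k$ for $1\leq k\leq n+1$;
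\item[(iv)] $\Gamma_1,\dots,\Gamma_n$ exist, and $\B_k$ is symmetric for $1\leq k\leq n+1$;
\item[(v)] \textup{(L$_k$)} holds for $1\leq k\leq n+1$.
\end{enumerate}
\end{theorem}
\begin{proof}
We already know that (i) $\Rightarrow$ (ii) $\Rightarrow$ (iii) $\Rightarrow$ (iv).

(v) $\Rightarrow$ (i). By Theorem~\ref{Exists} and (R3), it suffices to show that, for $k\leq n$, a $k$-fold extension $Y$ with projective boundary is stable. Let $X$ be a refinement of $Y$. The map
\[
FX_\wedge\to FMX\times_{FMY}FY_\wedge
\]
is surjective by (SB) for $m_Y$. For injectivity, take $(a,y)$ and $(a',y')$ in $X_\wedge=MX\times_{MY}Y_\wedge$, with $a\sim a'$ and $y\sim y'$. By (SB) for $m_X$, we may assume that $a=a'$.

Choose a presentation $P\to Y$ which is the identity on the boundary, and a presentation $P'\to X\times_YP$. Let $q\colon P'\to P$ be the induced extension. Lift $(a,y)$ to $x\in P'_\wedge$, and use (SB) to lift $y'$ to an element $z\sim q(x)$. The elements $z$ and $q(x)$ agree in $MP=MY$. So (L$_{k+1}$), applied to the cube $q$, gives $x'\sim x$ with $m_{P'}(x')=m_{P'}(x)$ and $q(x')=z$. The image of $x'$ in $X_\wedge$ is $(a,y')$. Hence $(a,y)\sim(a,y')$.

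(iv) $\Rightarrow$ (v). By induction we may assume (L$_k$) for $k\leq n$. Then $\B_n=\Sy_n$, by the implications already proved, and its reflector is that of Lemma~\ref{Presentation}. We prove (L$_{n+1}$) in four steps.

Let $P$ be an $(n+1)$-fold extension with projective vertices, and put $\hat\imath=[n+1]\setminus\{i\}$. In direction $i$, the cube $P$ is an arrow $P^i\to P|_{\hat\imath}$. Let $x$, $y\in MP$ have related components. We must show that $x\sim y$.

\emph{Step 1: reduction to one component.} Lift $x$ to $P_\wedge$ and apply (L$_n$) to $P^i$. This gives:
\begin{enumerate}
\item[$(\dagger)$] if $x$, $y\in MP$ have related components, then $x$ is related to an element which agrees with $y$ at all $S\neq\hat\imath$.
\end{enumerate}
Indeed, we obtain agreement at all $S$ which contain $i$, and this implies agreement at all $S\subsetneq\hat\imath$. We may therefore assume that $x$ and $y$ differ at $\hat2$ only.

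Put $u_0=x_{\hat1}$ and $w_0=x_{\hat2}$. Let $U$ be the class of $u_0$ for $R_{P|_{\hat1}}$, and $W$ the class of $w_0$ for $R_{P|_{\hat2}}$. For $u\in U$ and $w\in W$, write $(u,w)$ for the element of $MP$ obtained from $x$ by replacing these two components. We have to show that $(u_0,w_0)\sim(u_0,w)$ for all $w\in W$.

\emph{Step 2: reduction to generic elements.} Freely adjoin a generator $\xi$ to $P_{\hat1}$ and a generator $\zeta$ to $P_{\hat2}$, and consider the retractions given by $\xi\mapsto u_0$ and $\zeta\mapsto w_0$. Composing with them, we get a new fibrant boundary which maps to $\partial P$. Complete it to an extension with projective vertices. By (SB), the class of $\zeta$ maps onto $W$. So it suffices to treat the new cube, with $\xi$ and $\zeta$ in place of $u_0$ and $w_0$.

We may thus assume that each $u\in U$ is the image of $u_0$ under an endomorphism $\sigma_u$ of $P_{\hat1}$ over $M_{\hat1}P$. Likewise, each $w\in W$ is the image of $w_0$ under an endomorphism $\tau_w$ of $P_{\hat2}$ over $M_{\hat2}P$. These induce endomorphisms of $MP$ which map $U\times W$ into itself, and each $\sigma_u$ commutes with each $\tau_w$.

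\emph{Step 3: a cancellation law.} The $\sigma_u$ and $\tau_w$ act on the set $Q$ of $\sim$-classes $[u,w]$ of elements of $U\times W$. By $(\dagger)$, each class has a representative with any prescribed first entry, and one with any prescribed second entry. Since $\sigma_u[u_0,w]=[u,w]$, every $\sigma_u$ is surjective on $Q$. Given $u$, we may therefore choose $u'$ such that
\[
\sigma_u\sigma_{u'}[u_0,w_0]=\sigma_u[u',w_0]=[u_0,w_0].
\]
Applying all the $\tau_w$ gives $\sigma_u\sigma_{u'}=1_Q$. As $\sigma_{u'}$ is surjective, it is bijective, and so is $\sigma_u$. Hence
\begin{equation}\label{Cancel}
(u,w)\sim(u,w')\quad\Longrightarrow\quad(u_0,w)\sim(u_0,w').
\end{equation}

\emph{Step 4: use of symmetry.} In $\partial P$, replace $P_{\hat1}$ by its quotient by $R_{P|_{\hat1}}$. Let $A$ be the extension with this boundary for which $m_A$ is an identity. In direction $1$, the cube $A$ is a discrete fibration onto $(P|_{\hat1})^\tr$. By Lemma~\ref{Closure}, it is an extension in $\B_n$, hence a $\Gamma_n$-covering. By (iv), it is also a $\Gamma_n$-covering in direction $2$, where it is an arrow
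\[
q\colon X\to Y=P|_{\hat2}.
\]
Every extension onto $Y$ has a section, by (R3). So $q$ is a retract of a trivial $\Gamma_n$-covering, and $X\to\bar X\times_{\bar Y}Y$ is invertible, being a retract of an isomorphism.

Let $w\in W$, and write $e_w$ for the image of $(u_0,w)$ in $X_\wedge=MX\times_{MY}Y_\wedge$. Since $w_0$ and $w$ agree in $\bar Y$, some element of $X_\wedge$ above $w$ agrees with $e_{w_0}$ in $\bar X$. It then agrees with $e_{w_0}$ in $MX$, so it is $e_w$.

The map $P^2\to X$ is a presentation. Indeed, its relative comparisons are $m_P$, the quotient map at $\hat1$, and isomorphisms. By Lemma~\ref{Presentation}, $e_{w_0}$ and $e_w$ are joined by a finite chain of images of pairs $(z,z')\in R_{P^2}$. Suppose that $z$ maps to $e_{w'}$, where $w'\in W$. Then $m_P(z)=(u,w')$ for some $u\in U$. The element $m_P(z')$ is related to it and differs from it at $\hat2$ only. So $m_P(z')=(u,w'')$ for some $w''\in W$, and $z'$ maps to $e_{w''}$. By~\eqref{Cancel}, we have $(u_0,w')\sim(u_0,w'')$. Following the chain, we find $(u_0,w_0)\sim(u_0,w)$.
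\end{proof}

For the examples, we reformulate (v) by applying the lifting property to all faces:
\begin{enumerate}
\item[(v$'$)] for every extension $P$ of dimension at most $n+1$ with projective vertices, and every $x\in P_\wedge$, the $\sim$-classes of the $x_S$ form an extension of sets.
\end{enumerate}

\section{Towers that stop}\label{Stop}

Symmetry can already fail for a square of small finite sets.

\begin{example}\label{Involution}
Let $\C$ be the variety of pointed sets with an involution $u$ that fixes the base point $0$, and let $\B_0$ be given by $ux=x$. The $\sim$-classes are the orbits, so (SB) holds. In a projective object only $0$ is fixed. By Lemma~\ref{Presentation}, the reflection of a surjection $f$ identifies $x$ with $ux$ whenever $f(x)=0$.

Take $X=\{0,a,ua\}$ with $ua\neq a$, and $Y=\{0,b\}$. Consider the square which exhibits $X\times Y$ as a pullback over $0$. As an arrow from $X\times Y\to X$ to $Y\to0$, it is an extension in $\B_1$, hence a double covering. As an arrow from $X\times Y\to Y$ to $X\to0$, its codomain has projective vertices. So it could only be a covering by being a trivial one. But its comparison~\eqref{Comparison} maps a set of six elements to a set of eight. Hence $\B_2$ is not symmetric.
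\end{example}

We move this failure to higher levels by dimension shifting.

\subsection{A family of functors}
Let $(V,0)$ be a pointed set and let $v\in V$. Let $\Omega(V,v)$ be the Stone space of maps $\chi\colon V\to\{0,1\}$ with $\chi(0)=0$ and $\chi(v)=1$. It is empty precisely when $v=0$. For $j\geq0$, let $C^j(V,v)$ be the space of locally constant functions $\Omega(V,v)^{j+1}\to\Ft$. These are covariant functors of $(V,v)$. They form a cochain complex, whose differential is the sum of the maps given by omitting one argument. Let $Z^j$ denote the cocycles.

The complex is exact in positive degrees: it is zero if $v=0$, and otherwise any point of $\Omega(V,v)$ provides a contraction. So we have exact sequences
\begin{equation}\label{Shift}
0\to Z^j\to C^j\to Z^{j+1}\to0 .
\end{equation}
Moreover, $Z^0(V,v)$ is $\Ft$ for $v\neq0$, and zero for $v=0$.

\begin{lemma}\label{Dimension}
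Let $(V_S)_S$ be a $k$-fold extension of pointed sets, $k\geq 1$, and let $v\in V_\wedge$.
\begin{enumerate}
\item If $k\leq r+1$, then $(Z^r(V_S,v_S))_S$ is a $k$-fold extension.
\item It is not one if $k=r+2$, $v_\emptyset=0$, and $v_S\neq0$ for all $S\neq\emptyset$.
\end{enumerate}
\end{lemma}
\begin{proof}
We abbreviate these cubes to $Z^rV$, and likewise $C^jV$. Each $\Omega_S=\Omega(V_S,v_S)$ is a closed subspace of $\Omega_{[k]}$. We have $\Omega_S\cap\Omega_U=\Omega_{S\cap U}$, because $V_\wedge\to V_S\times_{V_{S\cap U}}V_U$ is surjective. So an element of $M_S(C^jV)$ is a locally constant function on the closed subspace $\bigcup_{U\subsetneq S}\Omega_U^{j+1}$ of the Stone space $\Omega_S^{j+1}$. Any such function extends. Thus $C^jV$ is an extension.

For a $k$-cube $G$ of $\Ft$-vector spaces, let $H^i(G)$ be the cohomology of its total complex, which has $\bigoplus_{|S|=k-i}G_S$ in degree $i$. Then $H^1(G)$ is the cokernel of $m_G$. If $G$ is an extension, then $H^i(G)=0$ for all $i\geq1$. This follows by induction on $k$, since the kernel of $G$, viewed as an arrow, is a $(k-1)$-fold extension with the same cohomology. From~\eqref{Shift} we now obtain
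\[
H^1(Z^rV)\cong H^2(Z^{r-1}V)\cong\dots\cong H^{r+1}(Z^0V).
\]
The last group vanishes for $k\leq r$ for reasons of degree. It vanishes for $k=r+1$ because all arrows of $Z^0V$ are surjective. Applying this to all faces gives (1). In case (2), the total complex of $Z^0V$ is the acyclic complex of the constant cube $\Ft$ with its last term removed. So $H^{k-1}(Z^0V)=\Ft$, and $k-1=r+1$.
\end{proof}

\begin{theorem}\label{Hierarchy}
For every $n\geq1$, there is a variety with a subvariety such that $\Gamma_0,\dots,\Gamma_{n-1}$ are strongly Birkhoff, while $\Gamma_n$ exists but is not admissible. The $k$-fold coverings are symmetric for $k\leq n$, and the $(n+1)$-fold coverings are not.
\end{theorem}
\begin{proof}
By Theorem~\ref{Converse} and Lemma~\ref{Presentation}, we need a strongly Birkhoff subvariety for which (L$_k$) holds for $k\leq n$ and fails for $k=n+1$. Example~\ref{Involution} settles $n=1$. Let $n\geq2$, and put $\Lambda=Z^{n-1}$. By Lemma~\ref{Dimension}, $\Lambda$ preserves surjections and double extensions.

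An object of $\C$ is a map of pointed sets $\pi\colon T\to V$, together with an action of the group $\Lambda(V,v)$ on the fibre $\pi^{-1}(v)$ for each $v\in V$. Morphisms are pairs of pointed maps which commute with $\pi$ and with the actions.

\emph{$\C$ is a two-sorted variety.} A locally constant function depends on finitely many coordinates. So each element of $\Lambda(V,v)$ comes from some $\Lambda(\{0,x_1,\dots,x_m,\zeta\},\zeta)$, along a map which sends $\zeta$ to $v$. The actions are therefore encoded by finitary operations $V^m\times T\to T$. The resulting class of algebras is clearly closed under products and subalgebras.

Let $(\theta_T,\theta_V)$ be a congruence, and let $(t,t')\in\theta_T$. Suppose that $\ell\in\Lambda(V,\pi t)$ and $\ell'\in\Lambda(V,\pi t')$ have the same image in $\Lambda(V/\theta_V,[\pi t])$. As $\Lambda$ preserves double extensions, both come from one element of $\Lambda(\theta_V,(\pi t,\pi t'))$. Hence $(\ell t,\ell't')\in\theta_T$. Since $\Lambda$ also preserves surjections, the actions pass to the quotient. Birkhoff's theorem now shows that $\C$ is a variety.

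\emph{The subvariety.} Let $\B_0$ consist of the objects whose actions are trivial. The $\sim$-classes are the orbits in $T$ and the singletons in $V$. Condition (SB) holds because $\Lambda$ preserves surjections. The free object on generators $T_0$ and $V_0$ of the two sorts is
\[
V=\{0\}\sqcup V_0\sqcup T_0,\qquad T=\{0\}\sqcup\coprod_{t\in T_0}\Lambda(V,t).
\]
As $\Lambda(V,0)=0$, all of its actions are free. The same then holds for its retracts. Consequently, in an extension $P=(T_S\to V_S)_S$ with projective vertices, the cube of classes of an element $t\in T_\wedge$ is isomorphic to $(\Lambda(V_S,\pi t_S))_S$. By Lemma~\ref{Dimension}(1) and (v$'$), condition (L$_k$) holds for $k\leq n$.

\emph{Failure in dimension $n+1$.} Let $G$ be free on one generator $g$ of sort $T$, so that $\pi g\neq0$. Its powers $(G^S)_{S\subseteq[n+1]}$ form an extension. The terminal object $G^\emptyset$ is free on no generators, so this extension has a presentation $P$ with $P_\emptyset=G^\emptyset$. Lift $(g,\dots,g)$ to an element $t$ of $P_\wedge$. Then $\pi t_S=0$ precisely when $S=\emptyset$. By Lemma~\ref{Dimension}(2), the classes of the $t_S$ do not form an extension. So (L$_{n+1}$) fails.
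\end{proof}

\section{Racks and quandles}\label{Racks}

Let $\C$ be the variety of racks or that of quandles, and let $\B_0$ be given by $x\triangleleft a=x$. We recall the following from~\cite{RenI}. The group $\Pth(A)$ has generators $\underline a$, for $a\in A$, and relations $\underline{a\triangleleft b}=\underline b^{-1}\underline a\,\underline b$. It acts naturally on $A$, by $x\cdot\underline a=x\triangleleft a$, and $\underline{a\cdot g}=g^{-1}\underline a\,g$ for all $g$. For racks, put $H=\Pth$. For quandles, let $H(A)$ be the kernel of the map $\Pth(A)\to\mathbb Z$ which sends every generator to $1$. In both cases the functor $H$ preserves surjections, and its orbits are the $\sim$-classes, so that (SB) holds. The action of $H$ is free on free algebras, and hence on projective ones.

For an $n$-fold extension $A$, let $\square A$ be the set of families $(a_\epsilon)_{\epsilon\in\{0,1\}^n}$ in $A_\wedge$ such that $a_\epsilon$ and $a_{\epsilon'}$ agree in $A_{[n]\setminus\{i\}}$ whenever $\epsilon$ and $\epsilon'$ differ in place $i$ only. Equivalently, $\square A$ is the set of morphisms of cubes of sets $(\{0,1\}^S)_S\to A$. Define $w_n(a)\in\Pth(A_\wedge)$ by
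\[
w_0(a)=\underline a,\qquad w_n(a)=w_{n-1}(a_{-,0})\,w_{n-1}(a_{-,1})^{-1},
\]
where $a_{-,j}$ is the subfamily with last index $j$.

\begin{theorem}
For racks and for quandles, every $\Gamma_n$ exists and is strongly Birkhoff. For $n\geq1$, an $n$-fold extension $A$ is an $n$-fold covering if and only if
\[
x\cdot w_n(a)=x\qquad\text{for all $x\in A_\wedge$ and $a\in\square A$.}
\]
\end{theorem}
\begin{proof}
Let $P$ be an $n$-fold extension with projective vertices, viewed as an arrow $q\colon X\to Y$. By (R3), $q$ has a section $s$. We also write $q$ and $s$ for the induced maps of groups.

We claim that $H(P)$ is an $n$-fold extension of groups. By induction, $H(X)$ and $H(Y)$ are extensions. The map $q_\emptyset$ is split. Given $(a,y)$ in $M_SH(X)\times_{M_SH(Y)}H(Y_S)$, lift $a$ to $h\in H(X_S)$. Then $h\,sq(h)^{-1}s(y)$ maps to $(a,y)$, which proves the claim. As the actions are free, each cube of classes in $P$ is isomorphic to $H(P)$. So (v$'$) holds in all dimensions, and Theorem~\ref{Converse} gives the tower, with $\B_n=\Sy_n$.

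Let $N(P)$ be the intersection of the kernels of the $n$ maps
\[
\Pth(P_\wedge)\to\Pth(P_{[n]\setminus\{i\}}).
\]
For $n\geq1$ it is contained in $H(P_\wedge)$ and, again by freeness, $R_P$ is its orbit relation. We show by induction that $N(P)$ is generated by the $w_n(a)$ with $a\in\square P$. This is clear for $n=0$. For $n\geq1$ we have $N(P)=N(X)\cap\ker q$, so the subgroup $K$ generated by the $w_n(a)$ lies in $N(P)$. It is normal in $\Pth(P_\wedge)$, because $g^{-1}w_n(a)g=w_n(a\cdot g)$. For $b\in\square X$, the family $(b,sq(b))$ is in $\square P$, so that
\[
w_{n-1}(b)\equiv sq(w_{n-1}(b))\pmod K .
\]
These elements generate $N(X)$. Hence $h\equiv sq(h)$ modulo $K$ for all $h\in N(X)$, and so $N(P)=K$.

Now let $P\to A$ be a presentation. The map $P_\wedge\to A_\wedge$ is surjective, and so is $\square P\to\square A$, by (R3) in the category of sets. The result follows from Lemma~\ref{Presentation}.
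\end{proof}

For $n=1$ this is Eisermann's condition~\cite{Eis}: $x\triangleleft a=x\triangleleft b$ whenever $a$ and $b$ have the same image. For $n=2$ it reads
\[
x\triangleleft a_{00}\triangleleft^{-1}a_{10}\triangleleft a_{11}\triangleleft^{-1}a_{01}=x,
\]
which describes the double coverings of~\cite{RenII}.

\end{document}
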